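\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb,enumerate,colonequals,mathrsfs}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Span}{Span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of generic linear independence \\ on elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a cyclic subgroup of order $N$ of an elliptic curve $E$,
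in characteristic not dividing $N$.
Brock, Jordan, Poonen, Scholl, and Wetherell proved that if $N$ is odd
and $(E,C)$ is generic, then the functions with divisors
$N \cdot R - N \cdot O$, for $R \in C$, are linearly independent.
We deduce this, for even as well as odd $N$, from one congruence:
on a suitable Tate curve, the numerators of these functions reduce to
$(1-u)^N, u, u^2, \ldots, u^{N-1}$.
For prime $N$ we also obtain their bounds on the number of exceptional pairs,
using only Weierstrass equations.
\end{abstract}

\maketitle

\section{Introduction}\label{S:introduction}

Let $k$ be an algebraically closed field,
and let $N$ be a positive integer that is invertible in $k$.
A $k$-point of the modular curve $Y_0(N)$ is a pair $(E,C)$
consisting of an elliptic curve and a cyclic subgroup of order $N$.
Write $O$ for the origin of $E$.
For each $R \in C$, choose a function $f_R$ with divisor $N \cdot R - N \cdot O$.
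These $N$ functions lie in the $N$-dimensional space $\Gamma(E,\OO(N \cdot O))$.
Let $c_{E,C}$ be the codimension of their span.

\begin{question}[\cite{BJPSW}]\label{Q:main}
For which pairs $(E,C)$ is $c_{E,C}=0$?
\end{question}

The question is posed in \cite{BJPSW} for sections of any line bundle of degree $N$
that have divisors $N \cdot R$, with $R$ running through a coset $C'$ of $C$.
Translation by a point of $C'$ turns such sections into the $f_R$,
so the codimension is again $c_{E,C}$.

\begin{example}\label{E:small}
If $N \le 2$, then $c_{E,C}=0$, since $f_R$ is constant only for $R=O$.
If $N=3$, write $E$ as $y^2+a_1xy+a_3y=x^3$ with $C$ generated by $(0,0)$.
The three functions are $1$, $y$, and $y+a_1x+a_3$.
They are dependent exactly when $a_1=0$, which describes one point of $Y_0(3)$.
\end{example}

For odd $N$, the following is the main theorem of
Brock, Jordan, Poonen, Scholl, and Wetherell \cite[Theorem~1.4]{BJPSW}.

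\begin{theorem}\label{T:generic}
For every $N \ge 1$ invertible in $k$,
only finitely many $(E,C) \in Y_0(N)(k)$ have $c_{E,C}>0$.
\end{theorem}

The proof occupies Section~\ref{S:theta}.
It shares with \cite{BJPSW} the idea of degenerating to the cusp $0$ of $X_0(N)$.
The argument there normalizes the functions on a cover of $Y_1(N)$,
decomposes their span under $C$,
and computes valuations along the components of an $N$-gon
in the universal generalized elliptic curve.
None of these steps is needed here, because the $f_R$ themselves
have independent leading terms.

The remaining sections count the exceptions when $N$ is prime.
Write $c_{E,C} = \epsilon_{E,C} + 2 b_{E,C}$ with $\epsilon_{E,C} \in \{0,1\}$,
and define divisors on $Y_0(N)$ by
\[
	D_1 \colonequals \sum \epsilon_{E,C}\,(E,C), \qquad
	D_2 \colonequals \sum b_{E,C}\,(E,C),
\]
so that $\sum c_{E,C}\,(E,C) = D_1+2D_2$.
Let $e_{E,C} \colonequals \frac12 \#\Aut(E,C)$;
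this is $1$ unless $j(E) \in \{0,1728\}$.

\begin{theorem}\label{T:count}
Suppose that $N>3$ is a prime invertible in $k$.
\begin{enumerate}[\upshape (a)]
\item We have $\deg D_1 \le (N^2-1)/24$.
\item Each $b_{E,C}/e_{E,C}$ is an integer, and
$\sum b_{E,C}/e_{E,C} \le (N-3)(N^2-1)/48$.
In particular, at most $(N-3)(N^2-1)/48$ pairs have $c_{E,C} \ge 2$.
\item If $\Char k=0$, then $\deg D_2 \le (N-3)(N^2-1)/48$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{R:weights}
Theorem~1.5 of \cite{BJPSW} asserts (a), and asserts (c) in all characteristics
other than $N$.
Part (b) gives that assertion unless $\Char k>0$
and some pair has both $e_{E,C}>1$ and $c_{E,C} \ge 2$.
In that case we prove only the weighted bound (b),
and we do not know whether the unweighted one is true.
The argument in \cite{BJPSW} also yields only the weighted bound in that case.
It takes the pullback of $\sum c_{E,C}\,(E,C)$ to $Y_1(N)$
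to have multiplicity $c_{E,C}$ at each point above $(E,C)$,
whereas ramification makes the multiplicity $e_{E,C}\,c_{E,C}$.
(A hand calculation, neither reproduced nor used here, indicates that
such a pair occurs for $N=13$ and $j(E)=1728$ in characteristic~$41$.)
Theorem~\ref{T:generic} is not affected by any of this.
\end{remark}

Detecting independence through valuations on a degenerating curve
is a familiar method; compare the tropical independence of
Jensen and Payne \cite{JP}.
In the proof of Theorem~\ref{T:count},
the character sums of Section~\ref{S:characters} come from \cite{BJPSW},
and the function $\gamma$ of Section~\ref{S:trace}
is essentially the $N$th power of the function $g_0$ used there.
The determinant of Section~\ref{S:determinant}
replaces the Weil pairing basis and the function $G/H$ of \cite{BJPSW}.
That coefficients of the $f_R$ behave as modular forms is known from the work of
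Borisov and Gunnells \cite{BG} and Khuri-Makdisi \cite{KM}.

\section{Notation}\label{S:notation}

We use two standard facts.

First, for $N \ge 4$, a pair $(E,P)$ with $P$ of exact order $N$
has no automorphism other than the identity,
and such pairs have a fine moduli space $Y_1(N)$,
which is a smooth irreducible affine curve over $k$ \cite{Igusa,DR,KatzMazur}.
Let $\pi \colon \EE \to Y_1(N)$ be the universal curve, with its section $P$.
The quotient of $Y_1(N)$ by $(\Z/N\Z)^\times/\{\pm1\}$ is $Y_0(N)$.

Second, let $K \colonequals k((q))$, with its valuation $v$.
For $Q$ a positive power of $q$, the Tate curve $E_Q = \G_m/Q^\Z$
is an elliptic curve over $K$.
Its rational functions are the meromorphic functions of $u \in \G_m$
that are invariant under $u \mapsto Qu$.
The product
\[
	\theta(u) \colonequals \prod_{m \ge 0} (1-Q^m u) \prod_{m \ge 1} (1-Q^m u^{-1})
\]
has simple zeros at the points of $Q^\Z$ and no others,
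and $\theta(Qu) = -u^{-1}\theta(u)$.
See \cite{Roquette,Tate}.

\section{Theta functions}\label{S:theta}

\begin{lemma}\label{L:theta}
Let $Q=q^N$, and let $C \subset E_Q$ be the subgroup of order $N$ generated by $q$.
Then the functions $f_R$ for $R \in C$ are linearly independent over $K$.
\end{lemma}

\begin{proof}
For $0 \le j<N$, set
\[
	\phi_j(u) \colonequals u^j\,\theta(q^j u)^N \;\in\; k[u,u^{-1}][[q]].
\]
Since $Q^j=q^{jN}$, we have $\phi_j(Qu) = (-u)^{-N}\phi_j(u)$ for every $j$.
Hence $\phi_j/\phi_0$ is a rational function on $E_Q$.
Its divisor is $N \cdot R - N \cdot O$ with $R=q^{-j}$,
so it suffices to prove that the $\phi_j$ are independent.
If $0<j<N$, then every factor in the product for $\theta(q^j u)$ is $1$ modulo $q$.
Thus
\[
	(\phi_0,\phi_1,\ldots,\phi_{N-1}) \equiv
	\bigl((1-u)^N,\,u,\,\ldots,\,u^{N-1}\bigr) \pmod{q}.
\]
These $N$ polynomials are independent over $k$,
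since only the first has a constant term.
A nontrivial $K$-linear relation among the $\phi_j$,
scaled to have coefficients in $k[[q]]$ not all divisible by $q$,
would reduce to a nontrivial relation among them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:generic}]
By Example~\ref{E:small}, we may assume that $N \ge 4$.
Consider the map
\begin{equation}\label{E:bundles}
	\bigoplus_{R \in \langle P \rangle} \pi_* \OO(N \cdot O - N \cdot R)
	\longrightarrow \pi_* \OO(N \cdot O)
\end{equation}
of sheaves on $Y_1(N)$.
On each fiber of $\pi$, the spaces of sections have dimensions $1$ and $N$,
respectively.
By Grauert's theorem \cite[III.12.9]{Hartshorne},
\eqref{E:bundles} is therefore a map between vector bundles of rank $N$,
and at each field-valued point its image is the span of the $f_R$.
Its determinant is nonzero at the $K$-point $(E_{q^N},q)$, by Lemma~\ref{L:theta}.
Since $Y_1(N)$ is an irreducible curve, the determinant has finitely many zeros.
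Every pair with $c_{E,C}>0$ lies below one of them.
\end{proof}

\section{Missing characters}\label{S:characters}

For the rest of the paper, $N=2n+1$ is a prime greater than $3$.
Fix $(E,C)$, a generator $P$ of $C$, and a Weierstrass equation for $E$
with coordinates $x,y$.
Let $\iota \colonequals [-1]^*$, and let $\tau_R$ be translation by $R$.
Define
\[
	s \colonequals \prod_{j=1}^{n} \bigl(x-x(jP)\bigr)^{-1}, \qquad
	s_R \colonequals \tau_{-R}^*\, s, \qquad
	g_\chi \colonequals \sum_{R \in C} \chi(R)\, s_R
\]
for $R \in C$ and characters $\chi \colon C \to k^\times$.
Regarding $C$ as a divisor, we have $(s_R) = N \cdot R - C$,
so $s_R$ is a scalar multiple of $s f_R$.
Hence $W \colonequals \Span\{s_R : R \in C\}$ has dimension $N-c_{E,C}$.
Let $S$ be the set of nontrivial $\chi$ with $g_\chi=0$.

\begin{lemma}\label{L:characters}
\hfill
\begin{enumerate}[\upshape (a)]
\item We have $\#S=2b_{E,C}$, and $\epsilon_{E,C}=1$ if and only if $\sum_{R \in C} s_R=0$.
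\item The space $(1-\iota)W$ has dimension $n-b_{E,C}$.
\item The group $\Aut(E,C)$ acts freely on $S$, so $e_{E,C}$ divides $b_{E,C}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $g_\chi$ span $W$, and $\tau_R^* g_\chi = \chi(R) g_\chi$,
so the nonzero $g_\chi$ form a basis of $W$.
Thus $c_{E,C}$ is the number of $\chi$ with $g_\chi=0$.
Since $\iota s=s$, we have $\iota g_\chi = g_{\chi^{-1}}$.
The nontrivial characters form $n$ pairs $\{\chi,\chi^{-1}\}$,
and $S$ is a union of such pairs; this proves (a).
The elements $g_\chi-g_{\chi^{-1}}$, one for each pair outside $S$,
form a basis of $(1-\iota)W$; this proves (b).

If $\alpha \in \Aut(E,C)$, then $\alpha^* s \in k^\times s$,
so $\alpha^* g_\chi \in k^\times g_{\chi \circ \alpha}$.
A nontrivial $\chi$ is injective,
so $\chi \circ \alpha=\chi$ forces $\alpha(P)=P$ and hence $\alpha=1$.
This proves (c).
\end{proof}

\section{The trace}\label{S:trace}

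The cover $Y_1(N) \to Y_0(N)$ is Galois of degree $n$.
The stabilizer of a point above $(E,C)$ is $\Aut(E,C)/\{\pm1\}$,
so the ramification index there is $e_{E,C}$.
The smooth completion $X_0(N)$ has two cusps, $\infty$ and $0$.
The expansions of a function in uniformizers at these cusps are its values on
\[
	(E_q,\mu_N) \qquad\text{and}\qquad (E_{q^N},\langle q \rangle),
\]
respectively \cite[VII.2]{DR}.
The curve $E_Q$ has an equation $y^2+xy=x^3+a_4x+a_6$
with $a_4,a_6 \in Qk[[Q]]$ and discriminant of valuation $v(Q)$, in which
\begin{equation}\label{E:x}
	x(u) = \sum_{m \in \Z} \frac{Q^m u}{(1-Q^m u)^2}
	- 2\sum_{m \ge 1} \frac{mQ^m}{1-Q^m};
\end{equation}
see \cite[V.3.1]{Silverman}.

Let $T \colonequals \sum_{R \in C} s_R$ and $U \colonequals \prod_{R \in C} s_R$.
The function $T$ descends to a function on $E/C$ with at most one simple pole,
so it is constant.
The function $U$ has divisor $0$, so it is a nonzero constant.
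Scaling $s$ does not change
\[
	\gamma \colonequals T^N/U,
\]
so $\gamma$ depends only on $(E,C)$.

\begin{lemma}\label{L:gamma}
The function $\gamma$ is a nonzero regular function on $Y_0(N)$.
\begin{enumerate}[\upshape (a)]
\item It vanishes to order at least $N$ at each point of $D_1$.
\item It is regular at $\infty$, and has a pole of order at most $N(N^2-1)/24$ at $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Locally on $Y_1(N)$, choose a Weierstrass equation for $\EE$.
Each $s_R$ is regular and invertible away from $C$,
so $T$ is a regular function on the base and $U$ is an invertible one.
Thus $\gamma$ is regular on $Y_1(N)$, and it descends to $Y_0(N)$.
By Lemma~\ref{L:characters}(a), its zeros are the points of $D_1$.
These are finite in number by Theorem~\ref{T:generic}, so $\gamma \ne 0$.

(a) On $Y_1(N)$, the order of each zero of $T^N/U$ is divisible by $N$.
The ramification indices divide $n$ and so are prime to $N$.
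Hence the same holds on $Y_0(N)$.

(b) We evaluate the constants $T$ and $U$ at a point $u \in k^\times$ with $u^N \ne 1$.
At $\infty$, formula~\eqref{E:x} gives $x(w) \equiv w/(1-w)^2 \pmod{q}$
for $w \in k^\times \setminus \{1\}$,
and this residue determines $\{w,w^{-1}\}$.
So every $s_R(u)$ is a unit of $k[[q]]$, and $v(\gamma) \ge 0$.

At $0$, let $|i| \le n$ and $1 \le j \le n$.
The term $m=0$ dominates in~\eqref{E:x}.
So $x(q^j)$ has leading term $q^j$,
while $x(q^i u)$ has leading term $u^{\pm1} q^{|i|}$ if $i \ne 0$,
and is a unit if $i=0$.
Since $u \ne 1$, it follows that
\[
	v\bigl(s(q^i u)\bigr) = -\sum_{j=1}^n \min(|i|,j).
\]
Therefore $v(T) \ge -n(n+1)/2$ and
$v(U) = -2\sum_{i,j=1}^n \min(i,j) = -Nn(n+1)/3$.
Hence $v(\gamma) \ge -Nn(n+1)/6 = -N(N^2-1)/24$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:count}(a)]
The function $\gamma$ has as many zeros as poles on $X_0(N)$,
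so Lemma~\ref{L:gamma} gives $N \deg D_1 \le N(N^2-1)/24$.
\end{proof}

\section{The determinant}\label{S:determinant}

For $R \in C \setminus \{O\}$, the pole of $f_R$ has order exactly $2n+1$.
So we may scale $f_R$ to have the form
\[
	f_R = A_R(x) + B_R(x)\,y,
\]
with $\deg A_R \le n$ and with $B_R$ monic of degree $n-1$.
Comparing divisors and leading terms gives
\begin{equation}\label{E:norm}
	\iota f_R = -f_{-R}, \qquad B_{-R}=B_R, \qquad
	f_R \cdot \iota f_R = -\bigl(x-x(R)\bigr)^N.
\end{equation}
Let $M$ be the $n \times n$ matrix whose rows are the coefficient vectors of
$B_P,B_{2P},\ldots,B_{nP}$.
Let $\Delta$ be the discriminant of the Weierstrass equation, and define
\[
	\Phi \colonequals (\det M)^{12}/\Delta^{n(n-1)}.
\]
Changing $P$ permutes the rows of $M$.
Under a change of Weierstrass coordinates
$x=\lambda^2x'+r$, $y=\lambda^3y'+r_1x'+r_2$,
we have $B_R(x)=\lambda^{2n-2}B'_R(x')$,
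and the bases $(x^i)_{i<n}$ and $(x'^i)_{i<n}$ differ by a triangular matrix
of determinant $\lambda^{n(n-1)}$.
So $\det M=\lambda^{n(n-1)}\det M'$, while $\Delta=\lambda^{12}\Delta'$.
Thus $\Phi$ depends only on $(E,C)$.

\begin{lemma}\label{L:Phi}
The function $\Phi$ is a nonzero regular function on $Y_0(N)$.
\begin{enumerate}[\upshape (a)]
\item It vanishes to order at least $12\,b_{E,C}/e_{E,C}$ at $(E,C)$.
\item Its poles at $\infty$ and $0$ have orders at most $n(n-1)$ and $Nn(n-1)$,
respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Locally on $Y_1(N)$, choose a Weierstrass equation for $\EE$
and generators of the line bundles on the left of~\eqref{E:bundles}.
For $R \ne O$, the coefficient of $x^{n-1}y$ in the generator vanishes nowhere,
so $M$ has regular entries.
Thus $\Phi$ is regular on $Y_1(N)$, and it descends to $Y_0(N)$.

We have $(1-\iota)s=0$ and $(1-\iota)(sf_R) = s\,(y-\iota y)\,B_R(x)$ for $R \ne O$.
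Since $y \ne \iota y$, the rank of $M$ equals $\dim\,(1-\iota)W$,
which is $n-b_{E,C}$ by Lemma~\ref{L:characters}(b).
In particular, $\Phi \ne 0$ by Theorem~\ref{T:generic}.

(a) At a point of $Y_1(N)$ above $(E,C)$, the matrix $M$ has corank $b_{E,C}$,
so $\det M$ vanishes there to order at least $b_{E,C}$.
Multiply by $12$ and divide by the ramification index.

(b) On the two Tate curves, $v(\Delta)$ is $1$ and $N$, respectively.
So it suffices to show that each $f_R$ with $R \ne O$ lies in the ring
\[
	\Lambda \colonequals k[[q]][x,y]/(y^2+xy-x^3-a_4x-a_6),
\]
which is free over $k[[q]]$ on the monomials $x^i$ and $x^iy$.
If not, then $q^a f_R \in \Lambda \setminus q\Lambda$ for some $a>0$.
The involution $\iota$ preserves $\Lambda$,
and $\Lambda/q\Lambda = k[x,y]/(y^2+xy-x^3)$ is a domain,
so $q^a f_R \cdot \iota(q^a f_R) \notin q\Lambda$.
But this product is $-q^{2a}(x-x(R))^N$ by~\eqref{E:norm},
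and $x(R) \in k[[q]]$ by~\eqref{E:x}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:count}(b)]
Integrality is Lemma~\ref{L:characters}(c).
Comparing the zeros and poles of $\Phi$ gives
\[
	12 \sum b_{E,C}/e_{E,C} \le (N+1)\,n(n-1) = (N-3)(N^2-1)/4. \qedhere
\]
\end{proof}

\section{Extra automorphisms}\label{S:automorphisms}

\begin{lemma}\label{L:CM}
If $\Char k=0$ and $e_{E,C}>1$, then $b_{E,C}=0$.
\end{lemma}

\begin{proof}
An automorphism of $(E,C)$ other than $\pm1$ generates the ring $\End E$,
which is the ring of integers $\OO_L$ of $L=\Q(i)$ or $L=\Q(\sqrt{-3})$.
We may assume that $k=\Qbar$ and that $E$ and its endomorphisms are defined over $L$.
The group $C$ is an $\OO_L$-submodule of order $N$ in $E[N] \simeq \OO_L/N\OO_L$,
and $N$ is unramified in $L$.
So $N$ splits as $\pp\bar\pp$ with $C=E[\pp]$.
In particular, $C$ and $s$ are defined over $L$.
The Weil pairing identifies the characters of $C$ with the points of $E[\bar\pp]$,
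and $S$ becomes a subset of $E[\bar\pp] \setminus \{O\}$
stable under both $\Gal(\Qbar/L)$ and $\OO_L^\times$.

By the theory of complex multiplication \cite[II.5.6]{Silverman},
the images of the points of $E[\bar\pp]$ in $E/\Aut E$
generate the ray class field of $L$ modulo $\bar\pp$.
This field has degree $(N-1)/\#\OO_L^\times$ over $L$,
so $\Gal(\Qbar/L)$ acts transitively on
$(E[\bar\pp] \setminus \{O\})/\OO_L^\times$.
Hence $S$ is either empty or the set of all nontrivial characters.
In the second case $\dim W \le 1$, which is impossible
because $s_O$ and $s_P$ have different divisors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:count}(c)]
By Lemma~\ref{L:CM}, the sum in Theorem~\ref{T:count}(b) equals $\deg D_2$.
\end{proof}

\begin{thebibliography}{BJPSW}

\bibitem[BG]{BG}
L.~A. Borisov and P.~E. Gunnells,
\emph{Toric varieties and modular forms},
Invent. Math. \textbf{144} (2001), 297--325.

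\bibitem[BJPSW]{BJPSW}
B.~W. Brock, B.~W. Jordan, B.~Poonen, A.~J. Scholl, and J.~L. Wetherell,
\emph{Linear independence in linear systems on elliptic curves},
Comment. Math. Helv. \textbf{96} (2021), \url{doi:10.4171/CMH/511}.
Numbering and comments here refer to the version of May 2020, arXiv:2005.05473.

\bibitem[DR]{DR}
P.~Deligne and M.~Rapoport,
\emph{Les sch\'emas de modules de courbes elliptiques},
Modular functions of one variable II,
Lecture Notes in Math. 349, Springer, 1973, 143--316.

\bibitem[Har]{Hartshorne}
R.~Hartshorne,
\emph{Algebraic geometry}, Grad. Texts in Math. 52, Springer, 1977.

\bibitem[Igu]{Igusa}
J.~Igusa,
\emph{Kroneckerian model of fields of elliptic modular functions},
Amer. J. Math. \textbf{81} (1959), 561--577.

\bibitem[JP]{JP}
D.~Jensen and S.~Payne,
\emph{Tropical independence I: Shapes of divisors and a proof of the
Gieseker--Petri theorem},
Algebra Number Theory \textbf{8} (2014); arXiv:1401.2584.

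\bibitem[KaM]{KatzMazur}
N.~M. Katz and B.~Mazur,
\emph{Arithmetic moduli of elliptic curves},
Ann. of Math. Stud. 108, Princeton Univ. Press, 1985.

\bibitem[Khu]{KM}
K.~Khuri-Makdisi,
\emph{Moduli interpretation of Eisenstein series},
Int. J. Number Theory \textbf{8} (2012); arXiv:0903.1439.

\bibitem[Roq]{Roquette}
P.~Roquette,
\emph{Analytic theory of elliptic functions over local fields},
Vandenhoeck \& Ruprecht, 1970.

\bibitem[Sil]{Silverman}
J.~H. Silverman,
\emph{Advanced topics in the arithmetic of elliptic curves},
Grad. Texts in Math. 151, Springer, 1994.

\bibitem[Tat]{Tate}
J.~Tate,
\emph{A review of non-Archimedean elliptic functions},
Elliptic curves, modular forms, \& Fermat's last theorem,
Int. Press, 1995, 162--184.

\end{thebibliography}

\end{document}
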